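\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand{\dens}{\mathrm{d}}
\newcommand{\udens}{\bar{\mathrm{d}}}
\newcommand{\ldens}{\underline{\mathrm{d}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\title[Random sum-free sets without a density]{Cameron's random sum-free set need not have a density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

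\begin{abstract}
We show that Cameron's random sum-free set $S\subseteq\N$ fails, with positive probability, to have a natural density or even a logarithmic density. This settles a question going back to Cameron's work of 1987.

We also find the order of magnitude of the oscillation: on the event $\udens(S)\geq\frac16-\varepsilon$, the essential supremum of $\udens(S)-\ldens(S)$ lies between two positive constant multiples of $\varepsilon$. The upper bound is proved by decomposing a mean into extreme invariant means and applying Kneser's theorem in the Bohr compactification of $\Z$, following a method of Griesmer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cameron's theorem on random sum-free sets}

A subset $A$ of an abelian group is \emph{sum-free} if it is disjoint from $A+A:=\{a+b:a,b\in A\}$. It is \emph{complete sum-free} if $A+A$ is exactly the complement of $A$. Put $[N]:=\{1,\dots,N\}$. The lower and upper densities of $A\subseteq\Z$ are
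\[
\ldens(A):=\liminf_{N\to\infty}\frac{|A\cap[N]|}{N},\qquad \udens(A):=\limsup_{N\to\infty}\frac{|A\cap[N]|}{N},
\]
and $A$ \emph{has a density} if they agree.

Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $\{0,1\}$. Cameron's \emph{random sum-free set} \cite{Cameron85,Cameron87} is the set $S\subseteq\N$ defined recursively by
\[
n\in S\iff \xi_n=1\ \text{ and }\ n\notin S+S .
\]
The events $n\in S$ are strongly dependent. For instance, $S$ consists entirely of odd numbers with probability about $0.218$. This is the first case of the following theorem.

\begin{theorem}[\cite{Cameron87}]\label{th:Cameron}
Let $T\subseteq\Z/k\Z$ be complete sum-free. With positive probability every element of $S$ has its residue in $T$, and on this event $S$ almost surely has density $|T|/2k$.
\end{theorem}

Cameron conjectured in \cite{Cameron87} that, up to a null set, the sample space is the union of countably many specified pieces, and he proved that on each piece the density exists and is constant almost surely. Calkin \cite{Calkin} extended Theorem \ref{th:Cameron}. Calkin and Cameron \cite{CalkinCameron} found behavior of a different kind: with positive probability $2$ is the only even element of $S$. The density exists on that event too, and equals $1/6$. These results leave the basic question open; see \cite{Portrait} for a survey of the model.

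\begin{problem}\label{prob:Density}
Does $S$ almost surely have a density?
\end{problem}

Haviv and Levy \cite{HavivLevy} proved that the values $|T|/2k$ are dense in $[0,1/6]$. In discussing random sum-free sets they adopt a positive answer to Problem \ref{prob:Density} as an assumption \cite[\S1.2]{HavivLevy}.

\subsection{Failure of convergence}

Our main result is that the answer is no. The \emph{logarithmic density} of $A$ is the limit of $(\log N)^{-1}\sum_{n\in A\cap[N]}1/n$, when this exists.

\begin{theorem}\label{th:Main}
There is an absolute constant $c_1>0$ such that for every $\varepsilon\in(0,1/6]$ the following hold simultaneously with positive probability:
\begin{enumerate}
\item $\ldens(S)>\frac16-\varepsilon$;
\item $\udens(S)-\ldens(S)\geq c_1\varepsilon$;
\item $S$ has no logarithmic density.
\end{enumerate}
\end{theorem}

In particular, no enlargement of Cameron's list of pieces gives a decomposition of the kind he proposed.

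\begin{remark}
In our examples $S$ occupies certain residue classes modulo some $k$. Six of these classes are arranged in a cycle, and each suppresses its neighbor. Each of the six meets $S$ in an infinite set of density zero, whose active and silent periods alternate at times of tower-type growth. Sums from one of them switch a seventh class off and on, and this moves the density. Cyclic competition is a known source of nonconvergent time averages in population dynamics \cite{MayLeonard,Gaunersdorfer}, though we use no results from that subject.
\end{remark}

\subsection{The size of the oscillation}

The next theorem shows that the number $1/6$ and the linear dependence on $\varepsilon$ in Theorem \ref{th:Main} are both optimal.

\begin{theorem}\label{th:Upper}
There is an absolute constant $c_2$ such that, almost surely,
\[
\udens(S)-\ldens(S)\leq c_2\max\bigl\{0,\tfrac16-\udens(S)\bigr\}.
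\]
\end{theorem}

Theorems \ref{th:Main} and \ref{th:Upper} combine as follows.

\begin{corollary}
For $0\leq\varepsilon\leq1/6$, the essential supremum of $\udens(S)-\ldens(S)$ on the event $\udens(S)\geq\frac16-\varepsilon$ lies between $c_1\varepsilon$ and $c_2\varepsilon$.
\end{corollary}

Our constants are far apart, and we have not tried to optimize them.

\subsection{Compact groups}

We use the following case of a theorem of Kneser.

\begin{theorem}[{\cite[Satz 1]{Kneser}}]\label{th:Kneser}
Let $G$ be a compact abelian group with Haar probability measure $\mu$, and let $A,B\subseteq G$ be nonempty $\sigma$-compact sets with $\mu(A+B)<\mu(A)+\mu(B)$. Then some open subgroup $K\leq G$ satisfies $A+B=A+B+K$ and
\[
\mu(A+B)=\mu(A+K)+\mu(B+K)-\mu(K).
\]
\end{theorem}

Griesmer \cite{Griesmer} transfers Theorem \ref{th:Kneser} to an arbitrary invariant mean. He writes the mean as an average of extreme invariant means, models the sumset seen by each of these in the Bohr compactification, and shows that the finite index subgroup obtained does not depend on the extreme mean. We prove Theorem \ref{th:Upper} by the same plan. The additional points are that the fairness of the coins passes to almost every extreme mean, and that solutions of $x+y=z$ in the closure of $S$ give approximate tilings of the compact group. The tilings let us work below $1/6$, where Theorem \ref{th:Kneser} need not apply.

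The models also indicate where to look for a counterexample. If $S$ has no density, its closure contains many solutions of $x+y=z$ (Lemma \ref{lem:Criterion}), yet the part of $S$ seen by a typical extreme mean is essentially sum-free (Lemma \ref{lem:Model}). The six classes of density zero reconcile these two requirements.

\subsection{Outline}

Section \ref{sec:Means} treats means and their Choquet decomposition, and \S\ref{sec:Models} builds the compact models. We prove Theorem \ref{th:Upper} in \S\ref{sec:UpperProof} and Theorem \ref{th:Main} in \S\ref{sec:MainProof}. The latter proof needs a construction in cyclic groups, which is postponed to \S\ref{sec:FrameProof}. The last two sections can be read independently of \S\S\ref{sec:Means}--\ref{sec:UpperProof}.

\section{Means}\label{sec:Means}

\subsection{Invariant means and Choquet decomposition}

For a function $\phi$ on an abelian group, put $(\tau_h\phi)(x):=\phi(x-h)$. We write $e(\theta):=e^{2\pi i\theta}$. An \emph{invariant mean} is a positive linear functional $m$ on $\ell^\infty(\Z)$ with $m(1)=1$ and $m\circ\tau_1=m$. We abbreviate $m(1_A)$ to $m(A)$.

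An \emph{asymptotic mean} is a weak$^*$ cluster point, as $N\to\infty$, of the functionals $\phi\mapsto\frac1N\sum_{n\in[N]}\phi(n)$. Such a mean is invariant, and each $A\subseteq\Z$ has $m(A)=\udens(A)$ for some asymptotic mean $m$.

An invariant mean is \emph{extreme} if it is an extreme point of the set of invariant means. Invariant means correspond to shift-invariant Radon probability measures on $\beta\Z$, and extreme ones correspond to ergodic measures. So if $\nu$ is extreme, the only $\tau_1$-invariant elements of $L^2(\nu)$ are the constants. The Bishop--de Leeuw theorem \cite[Chapter 4]{Phelps} gives the following; compare \cite[\S6]{Griesmer}.

\begin{theorem}\label{th:Choquet}
For every invariant mean $m$ there is a countably additive probability measure $\sigma$ on the set of extreme invariant means such that, for all $\phi\in\ell^\infty(\Z)$, the map $\nu\mapsto\nu(\phi)$ is measurable and $m(\phi)=\int\nu(\phi)\,d\sigma(\nu)$.
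\end{theorem}

We refer to $\sigma$ as a \emph{Choquet decomposition} of $m$.

We will use van der Corput's argument in the following form. Let $M_J\phi:=\frac1J\sum_{j=1}^J\tau_j\phi$. If $\nu$ is an invariant mean and $|\phi|\leq1$, then
\begin{gather}
|\nu(\phi)|^2\leq\nu(|M_J\phi|^2),\label{eq:vdC1}\\
\nu(|M_J\phi|^2)\leq1/J\quad\text{if }\nu(\phi\,\overline{\tau_j\phi})=0\text{ for all }j\geq1.\label{eq:vdC2}
\end{gather}

\subsection{Typical coin sequences}

Let $F:=\N\setminus(S+S)$ be the set of integers whose coin is consulted, and let
\[
g:=2\cdot1_S-1_F .
\]
Thus $g(n)=1_F(n)(2\xi_n-1)$ for $n\in\N$.

\begin{definition}
The sequence $\xi$ is \emph{typical} if it has both of these properties.
\begin{enumerate}[label={(T\arabic*)}]
\item\label{T1} If $\psi$ is a finite product of functions $\tau_h1_S$ and $\tau_h1_F$ with $h\geq1$, then $\sum_{n\in[N]}g(n)\psi(n)=o(N)$.
\item\label{T2} For all $k\in\N$ and $b\in\Z$, the number of $x\in[n-1]$ with $x\equiv b\pmod k$ and $\xi_x=\xi_{n-x}=1$ is $n/4k+o(n)$ as $n\to\infty$.
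\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:Typical}
Almost every $\xi$ is typical.
\end{lemma}

\begin{proof}
There are countably many conditions. In \ref{T1} the value $1_F(n)\psi(n)$ is determined by $\xi_1,\dots,\xi_{n-1}$. So the terms $g(n)\psi(n)$ are bounded martingale differences, and they obey the strong law of large numbers. Property \ref{T2} follows from Hoeffding's inequality and the Borel--Cantelli lemma, since the pairs $\{x,n-x\}$ with $x<n/2$ are disjoint.
\end{proof}

\emph{From here to the end of \S\ref{sec:UpperProof}, we fix a typical $\xi$.} The arguments are then deterministic.

\begin{lemma}\label{lem:Uniform}
The following hold.
\begin{enumerate}
\item\label{item:Exp} $\sup_\theta\bigl|\sum_{n\in[N]}g(n)e(n\theta)\bigr|=o(N)$. In particular $\ldens(F)=2\ldens(S)$ and $\udens(F)=2\udens(S)$.
\item\label{item:FewTriples} The equation $x+y=z$ has $o(N^2)$ solutions in $F\cap[N]$.
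\item\label{item:OneEven} If $S$ has exactly one even element, then $S$ has density $1/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{T1}, $\sum_{n\in[N]}g(n)g(n-h)=o(N)$ for each $h\geq1$. Hence, for fixed $J$ and uniformly in $\theta$,
\begin{align*}
\Big|\frac1N\sum_{n\in[N]}g(n)e(n\theta)\Big|^2
&\leq\frac1N\sum_{n\in[N]}\Big|\frac1J\sum_{j=1}^Jg(n-j)e(-j\theta)\Big|^2+o(1)\\
&\leq\frac1J+o(1).
\end{align*}
This gives \ref{item:Exp}.

For \ref{item:FewTriples}, substitute $1_F=2\cdot1_S-g$ in $\sum_{x+y\leq N}1_F(x)1_F(y)1_F(x+y)$. The term without $g$ vanishes because $S$ is sum-free. By Parseval's identity, each other term is at most $O(N)$ times the supremum in \ref{item:Exp}.

For \ref{item:OneEven}, let $s$ be the even element. Then $1_F(n)=1-1_S(n-s)$ for odd $n\in\N$. Summing $g$ over the odd $n\in[N]$ and using \ref{item:Exp} gives $3|S\cap[N]|-N/2=o(N)$.
\end{proof}

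\subsection{Fair means}

\begin{definition}
An invariant mean $\nu$ is \emph{fair} if $\nu(g\,\tau_h1_S)=\nu(g\,\tau_h1_F)=0$ for all $h\geq1$.
\end{definition}

If $\nu$ is fair, then $\nu(g\,\tau_hg)=0$ for all $h\geq1$. So \eqref{eq:vdC1} and \eqref{eq:vdC2} give
\begin{equation}\label{eq:FairChar}
\nu(g\chi)=0\quad\text{for every character $\chi$ of }\Z.
\end{equation}
We also have
\begin{equation}\label{eq:FairOverlap}
\nu(S\cap(S+h))=\tfrac12\nu(F\cap(S+h))\leq\tfrac12\nu(S)\quad\text{for all }h\geq1.
\end{equation}

\begin{lemma}\label{lem:AlmostAllFair}
If $\sigma$ is a Choquet decomposition of an asymptotic mean $m$, then $\sigma$-almost every $\nu$ is fair.
\end{lemma}

\begin{proof}
Let $\phi$ be one of the countably many functions $g\,\tau_h1_S$, $g\,\tau_h1_F$. By \ref{T1}, $m(\phi\,\tau_j\phi)=0$ for all $j\geq1$. Therefore
\[
\int|\nu(\phi)|^2\,d\sigma(\nu)\leq\int\nu(|M_J\phi|^2)\,d\sigma(\nu)=m(|M_J\phi|^2)\leq1/J
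\]
for every $J$, and $\nu(\phi)=0$ almost everywhere.
\end{proof}

\section{Compact models for random sum-free sets}\label{sec:Models}

\subsection{The closure of \texorpdfstring{$S$}{S}}

Let $G$ be the Bohr compactification of $\Z$, with Haar probability measure $\mu$. We regard $\Z$ as a dense subgroup of $G$. The open subgroups of $G$ are the closures $G_k$ of the groups $k\Z$, $k\in\N$, and $G/G_k=\Z/k\Z$.

Every $\phi\in C(G)$ is a uniform limit of linear combinations of characters. Hence $\nu(\phi)=\int\phi\,d\mu$ for every invariant mean $\nu$, and, using Lemma \ref{lem:Uniform},
\begin{equation}\label{eq:Equidistribution}
\frac1N\sum_{n\in[N]}\phi(n)\to\int\phi\,d\mu,\qquad\frac1N\sum_{n\in[N]}\phi(n)g(n)\to0 .
\end{equation}

Let $X$ be the closure of $S$ in $G$. A \emph{Schur triple} will mean a triple $(d,d',d'')\in X^3$ with $d+d'=d''$. The third entries of Schur triples form the compact set
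\[
P:=X\cap(X+X).
\]

\begin{lemma}\label{lem:Criterion}
We have $\udens(S)-\ldens(S)\leq\mu(P)/2$.
\end{lemma}

\begin{proof}
Let $\phi\in C(G)$ satisfy $1_X\leq\phi\leq1$. By \eqref{eq:Equidistribution},
\[
2|S\cap[N]|=\sum_{n\in[N]}\phi(n)1_F(n)+o(N)\leq N\int\phi\,d\mu+o(N).
\]
Taking the infimum over $\phi$ gives $2\udens(S)\leq\mu(X)$. Majorizing $1_{X+X}$ in the same way gives $\udens(S+S)\leq\mu(X+X)$, so $2\ldens(S)=\ldens(F)\geq1-\mu(X+X)$. Finally, $\mu(X)+\mu(X+X)-1\leq\mu(P)$.
\end{proof}

\subsection{The model attached to an extreme mean}

Part \ref{item:SumFree} of the next lemma is a functional form of the sumset model in \cite[Theorem 4.1]{Griesmer}. We include the usual spectral proof.

\begin{lemma}\label{lem:Model}
Let $\nu$ be a fair extreme invariant mean. There is a Borel function $f=f_\nu:G\to[0,1]$ such that
\begin{enumerate}
\item\label{item:RN} $\int\phi f\,d\mu=\nu(\phi1_F)=2\nu(\phi1_S)$ for all $\phi\in C(G)$;
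\item\label{item:Exclusion} for each $d\in X$, we have $f+\frac12\tau_df\leq1$ almost everywhere;
\item\label{item:SumFree} $\int(f*f)f\,d\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive functional $\phi\mapsto\nu(\phi1_F)$ on $C(G)$ is dominated by $\mu$, so it has a density $f$ with values in $[0,1]$. The second equality in \ref{item:RN} follows from \eqref{eq:FairChar}.

If $s\in S$, then $F$ and $S+s$ are disjoint. So $\nu(\phi1_F)+\nu(\phi1_{S+s})\leq\nu(\phi)$ for all continuous $\phi\geq0$, which is \ref{item:Exclusion} for $d=s$. Continuity of translation in $L^1(\mu)$ extends this to $d\in X$.

For \ref{item:SumFree}, note that each eigenspace of $\tau_1$ in $L^2(\nu)$ is spanned by a character. Indeed, dividing an eigenvector by the character with the same eigenvalue gives an invariant vector. By \ref{item:RN}, $\langle1_F,\chi\rangle=\hat f(\chi)$ and $\langle1_S,\chi\rangle=\hat f(\chi)/2$. The spectral theorem now gives
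\[
\psi(n):=\langle\tau_n1_S,1_F\rangle_{L^2(\nu)}=\frac12\sum_\chi|\hat f(\chi)|^2\,\overline{\chi(n)}+\psi_0(n),
\]
where the series converges uniformly and $\psi_0$ is the Fourier transform of a complex measure without atoms. By Wiener's lemma, the averages of $|\psi_0|^2$ over intervals of length $J$ tend to $0$ uniformly as $J\to\infty$. Thus $\nu(|\psi_0|^2)=0$. Since $\psi$ vanishes on $S$,
\[
0=\nu(1_S\psi)=\frac14\sum_\chi|\hat f(\chi)|^2\hat f(\chi)=\frac14\int(f*f)f\,d\mu.\qedhere
\]
\end{proof}

\subsection{A consequence of Theorem \ref{th:Kneser}}

\begin{lemma}\label{lem:Periodic}
Let $f:G\to[0,1]$ be Borel with $\int(f*f)f\,d\mu=0$, and suppose $A:=\{f>0\}$ has $\mu(A)>1/3$. Then there are $k\in\N$ and $T\subseteq\Z/k\Z$ such that $3|T|=k+1$, the set $T-T$ is the complement of $T$, and almost every point of $A$ has its residue in $T$.
\end{lemma}

\begin{proof}
Put $\gamma(d):=\int f\,\tau_df\,d\mu$. By Parseval's identity $\int\gamma f\,d\mu=0$, so $A\cap\{\gamma>0\}$ is null.

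By continuity of translation in $L^1(\mu)$, there are open neighborhoods $V_n$ of $0$ such that the function $x\mapsto\mu(A\cap(x+V_n))/\mu(V_n)$ is within $2^{-n}$ of $1_A$ in $L^1(\mu)$. These functions tend to $1$ on some $\sigma$-compact set $A'\subseteq A$ with $\mu(A')=\mu(A)$. If $x,y\in A'$ and $n$ is large, then $A-x$ and $A-y$ each fill more than half of $V_n$, so $\gamma(x-y)>0$. Therefore $A\cap(A'-A')$ is null, and
\[
\mu(A'-A')\leq1-\mu(A)<2\mu(A).
\]

Apply Theorem \ref{th:Kneser} to $A'$ and $-A'$. Let $G_k$ be the resulting subgroup, and let $T$ be the image of $A'$ in $\Z/k\Z$. Then $A'-A'$ is the full preimage of $T-T$, and $|T-T|=2|T|-1$.

Every coset in $T$ meets $A$ in positive measure, since otherwise $2\mu(A)\leq(2|T|-2)/k<\mu(A'-A')$. It follows that $T$ is disjoint from $T-T$, so $3|T|-1\leq k$. Also $k<3|T|$, because $\mu(A)>1/3$. Thus $k=3|T|-1=|T|+|T-T|$.
\end{proof}

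\section{Proof of Theorem \ref{th:Upper}}\label{sec:UpperProof}

Throughout this section we assume that $S$ has no density, as there is nothing to prove otherwise. Then $\mu(P)>0$ by Lemma \ref{lem:Criterion}. For an invariant mean $\nu$, put
\[
\eta_\nu:=\tfrac13-\nu(F).
\]

\subsection{Approximate tilings}

We first show that $f_\nu$ is close to an indicator function when $\eta_\nu$ is small. The use of a single element outside the periodic model is in the spirit of Jin's argument, as presented in \cite[\S5.1]{Griesmer}.

\begin{lemma}\label{lem:Indicator}
Let $\nu$ be fair and extreme, and let $f=f_\nu$. Then $\int f(1-f)\,d\mu\leq5\eta_\nu$. In particular $\eta_\nu\geq0$.
\end{lemma}

\begin{proof}
With $A=\{f>0\}$, the integral is at most $\mu(A)-\nu(F)$. So we may assume $\mu(A)>1/3$. Take $k$ and $T$ from Lemma \ref{lem:Periodic}. Let $b_t$ be the average of $f$ over the coset $t\in T$, and set
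\[
E:=\sum_{t\in T}(1-b_t)=|T|-k\nu(F)=\tfrac13+k\eta_\nu .
\]
It suffices to prove $E\geq3/7$. For then $k\eta_\nu=E-\frac13\geq\frac29E$, and $\mu(A)-\nu(F)\leq E/k\leq5\eta_\nu$.

The set $T$ is sum-free and $P\neq\varnothing$, so some $s\in S$ has its residue outside $T$. If $k\nmid s$, then $s\equiv t'-t$ for distinct $t,t'\in T$. Lemma \ref{lem:Model}\ref{item:Exclusion} gives $b_{t'}+b_t/2\leq1$, and hence $E\geq1/2$. If $k\mid s$, the same lemma gives $b_t\leq2/3$ for every $t\in T$, and hence $E\geq|T|/3$.

This leaves the case $|T|=1$, where $k=2$ and $T=\{1\}$. By Lemma \ref{lem:Uniform}\ref{item:OneEven}, $S$ has a second even element $s'$. By \eqref{eq:FairOverlap},
\[
\nu\bigl((S+s)\cup(S+s')\bigr)\geq\tfrac32\nu(S)=\tfrac34\nu(F).
\]
This union is disjoint from $F$, and both sets consist of odd numbers up to $\nu$-null sets. So $\frac74\nu(F)\leq\frac12$, and $E=1-2\nu(F)\geq3/7$.
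\end{proof}

\begin{lemma}\label{lem:Tiling}
Let $\nu$ be fair and extreme, and let $f=f_\nu$. Every Schur triple $(d,d',d'')$ satisfies
\[
\int|f+\tau_df+\tau_{d''}f-1|\,d\mu\leq63\eta_\nu .
\]
\end{lemma}

\begin{proof}
For $x\in X$, Lemmas \ref{lem:Model}\ref{item:Exclusion} and \ref{lem:Indicator} give
\[
\int f\,\tau_xf\,d\mu\leq2\int f(1-f)\,d\mu\leq10\eta_\nu.
\]
Taking $x=d,d',d''$, we see that the product of any two of $f,\tau_df,\tau_{d''}f$ has integral at most $10\eta_\nu$.

Let $h:=f+\tau_df+\tau_{d''}f-1$. Since $a+b+c-1\leq ab+bc+ca$ for $a,b,c\in[0,1]$, the positive part $h_+$ has integral at most $30\eta_\nu$. Now use $|h|=2h_+-h$ and $\int h\,d\mu=-3\eta_\nu$.
\end{proof}

\subsection{One modulus for all extreme means}

Let $r$ be the largest integer such that all entries of all Schur triples lie in $G_r$. It exists because $P\subseteq G_r$ forces $r\leq1/\mu(P)$. Note that $r$ depends only on $S$. For the rest of this section put
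\[
H:=G_r,\qquad k:=3r,\qquad H_j:=jr+G_k,\qquad F_j:=F\cap H_j\qquad(j\in\Z/3\Z).
\]

\begin{lemma}\label{lem:TwoPhases}
Suppose $\nu$ is fair and extreme, and $\eta_\nu\leq10^{-13}\mu(P)$. Then
\begin{enumerate}
\item\label{item:Phase} $k\nu(F_i)\geq0.997$ for some $i\in\{1,-1\}$;
\item\label{item:Shape} every Schur triple lies in $H_j\times H_j\times H_{-j}$ for some $j\in\{1,-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $H$, with Haar probability measure $\mu_H=r\mu$. Let $f$ be the restriction of $f_\nu$ to $H$, and let $\rho:=\mu_H(P)\in(0,1]$. By Lemma \ref{lem:Tiling}, every Schur triple satisfies
\begin{equation}\label{eq:TilingH}
\int_H|f+\tau_df+\tau_{d''}f-1|\,d\mu_H\leq10^{-11}\rho .
\end{equation}

We claim that every character $\chi$ of $H$ with $|\hat f(\chi)|\geq10^{-10}$ satisfies $\chi^3=1$. Assume $\chi\neq1$. By \eqref{eq:TilingH}, $|1+\chi(d)+\chi(d'')|\leq\rho/10$ for every Schur triple. So $|1+\chi(d)|$ and $|1+\chi(d'')|$ are both within $\rho/10$ of $1$. For $|\theta|\leq1/2$ we have
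\[
\bigl||1+e(\theta)|-1\bigr|=|2\cos\pi\theta-1|\geq3\bigl||\theta|-\tfrac13\bigr|.
\]
Thus $\chi(d)$ and $\chi(d'')$ lie in
\[
W:=\{e(\theta):||\theta|-\tfrac13|\leq\rho/30\}.
\]
Let $q\leq\infty$ be the order of $\chi$. Since $P\subseteq\chi^{-1}(W)$, we get $\rho\leq4\rho/30+2/q$. Hence $q<3/\rho$, and so $\rho/30<1/3q$. A $q$th root of unity in $W$ must therefore equal $e(\pm1/3)$. It follows that every Schur triple has its entries in the open subgroup $\ker\chi^3$ of $H$. By the maximality of $r$ this subgroup is $H$, which proves the claim.

Let $a_j:=k\nu(F_j)$, the average of $f$ over $H_j$. Since $f_\nu\geq0$, Lemma \ref{lem:Model}\ref{item:SumFree} remains true after restriction to $H$. So $\sum_{\chi\in\widehat H}|\hat f(\chi)|^2\hat f(\chi)=0$. The terms with $\chi^3=1$ add up to $\frac19\sum_{j,l}a_ja_la_{j+l}$. By the claim and Parseval's identity, the other terms contribute at most $10^{-10}$ in absolute value. Hence $a_0^3$ and $a_1^2a_{-1}$ are less than $10^{-9}$, so
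\[
a_0<10^{-3},\qquad\min\{a_1,a_{-1}\}<10^{-3}.
\]
Also $a_0+a_1+a_{-1}\geq1-10^{-11}$ by \eqref{eq:TilingH}. This proves \ref{item:Phase}.

Finally, consider a Schur triple with $d\in H_j$ and $d''\in H_{j''}$. Restricting \eqref{eq:TilingH} to $H_l$ gives $a_l+a_{l-j}+a_{l-j''}>1/2$ for every $l$. So for every $l$, one of $l,l-j,l-j''$ equals the index $i$ in \ref{item:Phase}. Thus $0,j,j''$ are distinct, which gives \ref{item:Shape}.
\end{proof}

\subsection{A coloring lemma}

The sign $i$ in Lemma \ref{lem:TwoPhases} may depend on $\nu$. The next lemma will show that one sign dominates on long initial intervals.

\begin{lemma}\label{lem:Coloring}
Let $0<\delta<1$ and $\kappa:[N]\to\{1,-1\}$. Call $(x,y)\in\N^2$ \emph{bad} if $x+y\leq N$ and $\kappa(x)=\kappa(y)\neq\kappa(x+y)$. If there are at most $\delta^2N^2/100$ bad pairs, then $\kappa$ is constant outside a set of at most $2\delta N$ elements.
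\end{lemma}

\begin{proof}
Let $\Delta(M):=\sum_{x\in[M]}\kappa(x)$. The expression
\[
1+\kappa(x)\kappa(y)-\kappa(x)\kappa(x+y)-\kappa(y)\kappa(x+y)
\]
equals $4$ on bad pairs and $0$ on other pairs. Sum it over $x+y\leq M$, where $\delta N\leq M\leq N$. The last two terms contribute $M-\Delta(M)^2$. The first two contribute at least $\lfloor M/2\rfloor^2$, as one sees by keeping only $x,y\leq M/2$. Therefore
\[
\Delta(M)^2\geq\lfloor M/2\rfloor^2+M-M^2/25\geq M^2/9 .
\]
In particular $\Delta$ has constant sign on $[\delta N,N]$, and we may assume it is positive there.

If $z>\delta N$ and $\kappa(z)=-1$, then the number of $x\in[z-1]$ with $\kappa(x)=\kappa(z-x)=1$ is at least $\Delta(z-1)=\Delta(z)+1\geq\delta N/3$. Each such $x$ gives a bad pair. So there are at most $3\delta N/100$ such $z$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th:Upper}]
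By Lemma \ref{lem:Typical} it suffices to treat our fixed typical $\xi$. Choose an asymptotic mean $m$ with $m(F)=\udens(F)$, and let $\sigma$ be a Choquet decomposition of $m$. Then
\[
\int\eta_\nu\,d\sigma(\nu)=\eta_m=2\bigl(\tfrac16-\udens(S)\bigr).
\]
We will show that $\mu(P)<10^{22}\eta_m$. By Lemma \ref{lem:Criterion}, this proves the theorem with $c_2=10^{22}$.

Suppose instead that $\eta_m\leq10^{-22}\mu(P)$. By Lemmas \ref{lem:AlmostAllFair} and \ref{lem:Indicator}, almost every $\nu$ is fair and has $\eta_\nu\geq0$. By Markov's inequality, Lemma \ref{lem:TwoPhases} applies to a set of $\nu$ of measure at least $1-10^{-9}$. In particular its conclusion \ref{item:Shape} holds.

\smallskip
\emph{Step 1. There are $i\in\{1,-1\}$ and infinitely many $N$ such that}
\begin{equation}\label{eq:Dominant}
|(H_i\setminus F)\cap[N]|\leq0.02N/k .
\end{equation}

Given $\ell\geq2$ and $i\in\{1,-1\}$, say that $t\in\Z$ has \emph{type $i$} if
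\[
|F_i\cap[t,t+k\ell)|>0.99\ell.
\]
Let $I_\ell$ be the set of integers having neither type. If Lemma \ref{lem:TwoPhases} applies to $\nu$, the mean ergodic theorem in $L^2(\nu)$ gives $\nu(I_\ell)\to0$ as $\ell\to\infty$. Integrating against $\sigma$, we may fix $\ell$ with $m(I_\ell)<2\cdot10^{-9}$. Since $m$ is asymptotic, infinitely many $N$ satisfy $|I_\ell\cap[N]|\leq2\cdot10^{-9}N$. For such $N$, define $\kappa$ on $[N]$ by $\kappa(t)=1$ if $t$ has type $1$, and $\kappa(t)=-1$ otherwise.

At most $6\cdot10^{-9}N^2$ bad pairs $(t,t')$ have one of $t,t',t+t'$ in $I_\ell$. In every other bad pair, $t$ and $t'$ have some type $i$ and $t+t'$ has type $-i$. There are then at least $\ell(\ell-1)/2\geq\ell^2/4$ pairs of integers $x,y\in H_i$ with
\[
x-t,\quad y-t',\quad x+y-t-t'\ \in[0,k\ell).
\]
Fewer than $0.03\ell^2$ of these have one of $x,y,x+y$ outside $F$. So $(t,t')$ yields a solution of $x+y=z$ in $F\cap[N+k\ell]$, and each solution arises from at most $(k\ell)^2$ pairs. By Lemma \ref{lem:Uniform}\ref{item:FewTriples}, there are $o(N^2)$ bad pairs of this second kind.

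For large $N$ we may therefore apply Lemma \ref{lem:Coloring} with $\delta=10^{-3}$. It shows that at least $0.997N$ elements of $[N]$ have a common type $i$. Summing over their windows gives $|F_i\cap[N+k\ell]|\geq0.987N/k$. This implies \eqref{eq:Dominant} when $N$ is large, and one value of $i$ occurs infinitely often.

\smallskip
\emph{Step 2. For this $i$, the set $S':=S\cap H_{-i}$ is finite.}

Consider the compact set
\[
Q:=H_i\cap\bigl((X\setminus H_{-i})+X\bigr).
\]
An element of $(S+S)\cap H_i$ lies either in $Q$ or in $S'+S'$. By Lemma \ref{lem:TwoPhases}\ref{item:Shape}, $Q$ is disjoint from $X$. Choose a continuous $\phi:G\to[0,1]$ equal to $1$ on $Q$ and to $0$ on $X\cup(G\setminus H_i)$. On $\Z$ we have $\phi1_F=-\phi g$. So \eqref{eq:Equidistribution} and \eqref{eq:Dominant} give $\int\phi\,d\mu\leq0.02/k$, and hence
\[
|Q\cap[n]|\leq0.02n/k+o(n).
\]

Suppose $S'$ is infinite. Take a large $N$ satisfying \eqref{eq:Dominant}, and let $n$ be the least element of $S'$ exceeding $N/2$. Every element of $S'+S'$ below $n$ is at most $N$. Therefore
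\[
|(H_i\setminus F)\cap[n-1]|\leq0.02N/k+|Q\cap[n]|\leq0.06n/k+o(n).
\]
By \ref{T2} there are $0.25n/k+o(n)$ integers $x\in H_i\cap[n-1]$ with $\xi_x=\xi_{n-x}=1$, and each has $n-x\in H_i$. For at least one of them, both $x$ and $n-x$ lie in $F$, and hence in $S$. Then $n\in S+S$, which contradicts $n\in S$. This completes Step 2.

\smallskip
Since $H_{-i}$ is open and closed, Step 2 gives $X\cap H_{-i}=S'$. By Lemma \ref{lem:TwoPhases}\ref{item:Shape}, $P\subseteq S'\cup(S'+S')$. So $P$ is finite, contradicting $\mu(P)>0$.
\end{proof}

\section{Proof of Theorem \ref{th:Main}}\label{sec:MainProof}

\subsection{Frames}

The following structure plays the role that a complete sum-free set plays in Theorem \ref{th:Cameron}.

\begin{definition}\label{def:Frame}
A \emph{frame modulo $k$} consists of a set $U\subseteq\Z/k\Z$ of seven distinct elements $u_i$ ($i\in\Z/6\Z$) and $w$, and a set $B\subseteq\Z/k\Z$ disjoint from $U$, such that the following hold with $R:=B\cup U$.
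\begin{enumerate}[label={(F\arabic*)}]
\item\label{F1} $w=2u_0$, and $v_i:=u_i-u_{i+1}$ belongs to $B$ for each $i$.
\item\label{F2} Every residue outside $R$ belongs to $B+B$.
\item\label{F3} Up to the order of the summands, the only solutions of $x+y=z$ in $R$ are
\begin{equation}\label{eq:Relations}
u_{i+1}+v_i=u_i\quad(i\in\Z/6\Z),\qquad u_0+u_0=w.
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:Frames}
There is a prime $p$ such that for every integer $K\geq9$ not divisible by $p$, there is a frame modulo $3Kp$ with $|B|\geq(K-5)p$.
\end{lemma}

The proof of Lemma \ref{lem:Frames} occupies \S\ref{sec:FrameProof}.

\begin{proposition}\label{prop:Oscillation}
Given a frame modulo $k$, there is an event of positive probability on which
\[
\ldens(S)=\frac{|B|}{2k},\qquad\udens(S)=\frac{|B|+1}{2k},
\]
and $S$ has no logarithmic density.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:Main}]
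Choose an integer $K\in[2/\varepsilon,3/\varepsilon]$ not divisible by $p$, so that $K\geq12$. Apply Proposition \ref{prop:Oscillation} to the frame from Lemma \ref{lem:Frames}. On the resulting event $S$ has no logarithmic density, and
\[
\ldens(S)\geq\frac{K-5}{6K}>\frac16-\varepsilon,\qquad\udens(S)-\ldens(S)=\frac1{6Kp}\geq\frac{\varepsilon}{18p}.\qedhere
\]
\end{proof}

\subsection{A good event}

Fix a frame modulo $k$. Congruences involving its elements are modulo $k$. Put
\[
S_i:=\{n\in S:n\equiv u_i\},\qquad S_w:=\{n\in S:n\equiv w\}.
\]
Let $x_0$ be an integer which is sufficiently large in terms of $k$, and define
\[
x_{j+1}:=2^{x_j+2},\qquad y_j:=x_{j+1}^4\qquad(j\geq0).
\]
Call an integer $a\equiv u_i$ with $a>\ell$ \emph{$\ell$-clear} if $\xi_a=1$, and $\xi_t=0$ for all $t\equiv v_i$ with $a-\ell\leq t<a$.

\begin{lemma}\label{lem:Good}
With positive probability, all of the following hold.
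\begin{enumerate}[label={(G\arabic*)},start=0]
\item\label{G0} $\xi_n=0$ for all $n\leq x_0$ with residue outside $R$, and for all $n\leq y_0$ with residue $u_1$ or $u_4$.
\item\label{G1} Every $n>x_0$ with residue outside $R$ is a sum $a+b$, where $a,b\in\N$ have residues in $B$ and $\xi_a=\xi_b=1$.
\item\label{G2} Let $n>x_0$ and $n\equiv2u_i$. If $i\in\{1,4\}$, assume also $n>4y_0$. Then $n=a+b$, where $a\equiv b\equiv u_i$ are both $(\log_2n)$-clear.
\item\label{G3} Let $n>x_0$ and $n\equiv u_i$. If $|S_{i+1}\cap[1,n/2)|\geq2\log_2n$, then $\xi_{n-a}=1$ for some $a\in S_{i+1}\cap[1,n/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on \ref{G0}, which fixes finitely many coins. The other coins remain fair and independent, and they include all coins with residue in $B$. We bound the conditional probability of failure for given $n$ and $i$.

For \ref{G1}, property \ref{F2} supplies at least $n/2k-2$ disjoint pairs $\{a,b\}$. So the probability is at most $(3/4)^{n/2k-2}$.

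For \ref{G2}, put $\ell=\log_2n$. Choose $\gg_kn/\log n$ integers $a\equiv u_i$ in $[n/4,n/3]$, spaced more than $\ell$ apart. The intervals $[a-\ell,a]$ and $[n-a-\ell,n-a]$ are pairwise disjoint, and none of the relevant coins is fixed by \ref{G0}. For each $a$, both $a$ and $n-a$ are $\ell$-clear with probability at least $(2^{-\ell/k-2})^2\geq n^{-1/2}/16$, since $k\geq7$. So the probability of failure is at most $\exp(-c_kn^{1/2}/\log n)$ for some $c_k>0$.

For \ref{G3}, the set $S_{i+1}\cap[1,n/2)$ is determined by the coins $\xi_t$ with $t<n/2$. The integers $n-a$ exceed $n/2$ and have residue $v_i\in B$. So the probability is at most $2^{-2\log_2n}=n^{-2}$.

These bounds are summable in $n$ and do not depend on $x_0$. When $x_0$ is large, their sum over all $i$ and all $n>x_0$ is less than $1$.
\end{proof}

\subsection{Propagation of gaps}

\begin{proof}[Proof of Proposition \ref{prop:Oscillation}]
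We work on the event of Lemma \ref{lem:Good}. We first check that
\begin{equation}\label{eq:Confined}
\begin{gathered}
\text{every element of $S$ has its residue in $R$,}\\
\text{and each $n\in\N$ with residue in $B$ lies in $S$ exactly when $\xi_n=1$.}
\end{gathered}
\end{equation}
Suppose both statements hold below $n$. If the residue of $n$ is in $B$, then $n\notin S+S$, because $B\cap(R+R)=\varnothing$ by \ref{F3}. If the residue is outside $R$, then either $\xi_n=0$ by \ref{G0}, or $n\in S+S$ by \ref{G1}. So \eqref{eq:Confined} follows by induction.

\begin{claim}
For all $j\geq0$ and all $i\in\Z/6\Z$ with $i\equiv j\pmod3$:
\begin{enumerate}[label={(\alph*)}]
\item\label{item:Gap} $S_{i+1}\cap(x_j,y_j]=\varnothing$;
\item\label{item:Active} every $n\equiv2u_i$ in $[2^{x_j},y_j]$ belongs to $S_i+S_i$.
\end{enumerate}
\end{claim}

For $j=0$, statement \ref{item:Gap} follows from \ref{G0}. We show that \ref{item:Gap} implies \ref{item:Active}, and that \ref{item:Active} implies \ref{item:Gap} for $j+1$.

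Assume \ref{item:Gap}, and let $n$ be as in \ref{item:Active}. If $i\in\{1,4\}$, then $j\geq1$ and $n\geq2^{x_1}>4y_0$. So in all cases \ref{G2} gives $n=a+b$ with $a$ and $b$ both $(\log_2n)$-clear. Suppose $a\notin S$. Since $\xi_a=1$, we have $a\in S+S$. By \eqref{eq:Confined} and \ref{F3}, $a=s+t$ with $s\in S_{i+1}$, $t\in S$ and $t\equiv v_i$. As $s<y_j$, statement \ref{item:Gap} gives $s\leq x_j\leq\log_2n$. Clearness of $a$ then forces $\xi_t=0$, contradicting $t\in S$. Thus $a\in S_i$, and likewise $b\in S_i$. This proves \ref{item:Active}.

Now assume \ref{item:Active}. For real $y\in[2^{x_j+1},y_j]$, at least $y/2k-1$ integers in $[y/2,y]$ are sums of two elements of $S_i\cap[1,y)$. Since $x_0$ is large, it follows that
\[
|S_i\cap[1,y)|\geq y^{1/3}.
\]
Let $n\equiv u_{i-1}$ with $x_{j+1}<n\leq y_{j+1}$, and take $y=\min\{n/2,y_j\}$. Then $y^{1/3}\geq2\log_2n$. This is clear if $y=n/2$, and otherwise
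\[
y^{1/3}=x_{j+1}^{4/3}\geq8(x_{j+1}+2)=2\log_2y_{j+1}.
\]
By \ref{G3}, some $a\in S_i$ below $n/2$ has $\xi_{n-a}=1$. Since $n-a\equiv v_{i-1}$, we get $n-a\in S$ from \eqref{eq:Confined}, and so $n\notin S$. We have shown that $S_{i-1}\cap(x_{j+1},y_{j+1}]=\varnothing$. This is \ref{item:Gap} for $j+1$ and $i-2$, and $i-2$ runs over both indices congruent to $j+1$ modulo $3$. The Claim follows.

\smallskip
It remains to compute densities. After discarding a null set, we may assume that $\{n:\xi_n=1\}$ has density $1/2k$ in each residue class modulo $k$. We may also assume that, for every finite $D\subseteq\N$, the set of $n>\max D$ with $\xi_{n-a}=0$ for all $a\in D$ has density $2^{-|D|}$.

By \eqref{eq:Confined}, the part of $S$ with residues in $B$ has density $|B|/2k$. By \ref{item:Active}, every $S_i$ is infinite. If $D\subseteq S_{i+1}$ is finite and $n\in S_i$ exceeds $\max D$, then $\xi_{n-a}=0$ for all $a\in D$, again by \eqref{eq:Confined}. So $\udens(S_i)\leq2^{-|D|}$, and every $S_i$ has density zero.

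Finally, consider $S_w$ on the interval $J_j:=(y_j^{1/4},y_j]=(x_{j+1},y_j]$. If $j\equiv0\pmod3$, then \ref{item:Active} with $i=0$ shows that $S_w\cap J_j=\varnothing$. If $j\equiv2\pmod3$, then \ref{item:Gap} with $i=5$ shows that $S_0+S_0$ misses $(2x_j,y_j]$. In this case \ref{F3} gives
\[
S_w\cap J_j=\{n\in J_j:n\equiv w,\ \xi_n=1\}.
\]
Hence $\ldens(S_w)=0$ and $\udens(S_w)=1/2k$, which gives the stated values of $\ldens(S)$ and $\udens(S)$. The logarithmic average of $S_w$ at $N=y_j$ is at most $1/8k+o(1)$ in the first case and at least $3/8k-o(1)$ in the second. As $S\setminus S_w$ has a density, $S$ has no logarithmic density.
\end{proof}

\section{Proof of Lemma \ref{lem:Frames}}\label{sec:FrameProof}

We realize the relations \eqref{eq:Relations} in a small set, and then place that set at the two ends of a long central interval. Haviv and Levy \cite[\S3]{HavivLevy} build complete sum-free sets by modifying the ends of such an interval. Here we use a second coordinate to make room for the prescribed relations. We write $\pm E$ for $E\cup(-E)$.

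\begin{lemma}\label{lem:Core}
There is a prime $p>3$ such that, with $\Lambda=\Z/p\Z$, there are nonempty sets $A\subseteq\Lambda$, $Y'\subseteq Y\subseteq\Lambda$ and $C\subseteq(\Z/3\Z)\times\Lambda$ with the following properties.
\begin{enumerate}
\item\label{C1} $C$ contains thirteen distinct elements $u_i,v_i,w$ satisfying \eqref{eq:Relations}, and $x+y=z$ has no other solutions in $C$, up to the order of the summands.
\item\label{C2} With $C':=C\setminus\{u_0,\dots,u_5,w\}$, we have
\[
\pm C=\pm(\{1\}\times Y),\qquad\pm(\{1\}\times Y')\subseteq C',\qquad(-C)\setminus C\subseteq C'+C'.
\]
\item\label{C3} $A+Y=A+Y'$.
\item\label{C4} For $h\in\Lambda$: if $h+A\subseteq A+A$ then $h\in A$, and if $h+A\subseteq A+Y$ then $h\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct finite sets with these properties when $\Lambda$ is a free abelian group, adding basis vectors as needed. All elements of $C$ will have nonzero first coordinate, which we call the \emph{sign}. In a solution of $a+b=c$ among such elements, $a$ and $b$ have the same sign and $c$ has the opposite sign.

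\smallskip
\emph{Step 1.} Take basis vectors $e_i$, $i\in\Z/6\Z$. Put $u_i:=((-1)^i,e_i)$, $v_i:=u_i-u_{i+1}$ and $w:=2u_0$, and let $C_0$ consist of these thirteen elements. The $\Lambda$-coordinates of $v_i$, $u_i$ and $w$ have coefficient sums $0$, $1$ and $2$. So a solution in $C_0$ has one of the forms
\[
v_i+v_j=v_l,\qquad v_i+u_j=u_l,\qquad v_i+w=w,\qquad u_i+u_j=w.
\]
Comparing coefficients leaves only \eqref{eq:Relations}. Note also that $C_0\cap(-C_0)=\varnothing$.

\smallskip
\emph{Step 2.} For each $\gamma\in C_0$ take three new basis vectors. Let $x,y,z$ have these as second coordinates and have the sign of $\gamma$. The \emph{block} of $\gamma$ consists of the six elements
\[
x,\qquad x':=-\gamma-x,\qquad y,\qquad-x-y,\qquad z,\qquad-x'-z.
\]
They all have the sign of $\gamma$. The triples $(\gamma,x,x')$, $(x,y,-x-y)$ and $(x',z,-x'-z)$ sum to zero. So $-\gamma$, and the negative of each element of the block, is a sum of two elements of the block. Let $C_1$ be the union of $C_0$ and the thirteen blocks.

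We check that a solution $a+b=c$ in $C_1$ uses no element of the block of $\gamma$. Project onto the three coordinates introduced for $\gamma$. The block maps to
\[
(1,0,0),\quad(-1,0,0),\quad(0,1,0),\quad(-1,-1,0),\quad(0,0,1),\quad(1,0,-1),
\]
and the rest of $C_1$ maps to $0$. If $c$ is in the block, then by their signs $a$ and $b$ are not, which is impossible. If $a$ is in the block, then $c$ is not, so the projections of $a$ and $b$ cancel. This forces $\{a,b\}=\{x,x'\}$ and $c=-\gamma$. But $-\gamma$ lies neither in $C_0$ nor in any block.

\smallskip
\emph{Step 3.} Define $Y_1$ by $\pm C_1=\pm(\{1\}\times Y_1)$. Take four new basis vectors $\alpha_l$, $l\in\Z/4\Z$, and put
\begin{gather*}
A:=\{\alpha_l:l\in\Z/4\Z\},\qquad D:=\{\alpha_{l+1}-\alpha_l:l\in\Z/4\Z\},\\
Y':=Y_1+D,\qquad Y:=Y_1\cup Y',\qquad C:=C_1\cup\pm(\{1\}\times Y').
\end{gather*}
A solution of $a+b=c$ in $C$ gives three elements of $Y$ with sum zero. No sum of one, two or three elements of $D$ vanishes, so none of the three lies in $Y'$. Hence the solution lies in $C_1$, and \ref{C1} holds. Property \ref{C2} follows from Step 2. Property \ref{C3} follows from the identity $\alpha_{l+1}+y=\alpha_l+(y+\alpha_{l+1}-\alpha_l)$ for $y\in Y_1$.

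For \ref{C4}, suppose first that $h+A\subseteq A+A$. Then $h$ is a combination of the $\alpha_l$ with coefficient sum $1$. Its coefficient of $\alpha_l$ is nonnegative, as one sees by adding $\alpha_j$ with $j\neq l$. So $h\in A$.

Suppose next that $h+A\subseteq A+Y$. Then $h=y+\beta$, where $y\in Y_1$ and $\beta$ is a combination of the $\alpha_l$ with coefficient sum $0$. Moreover $\beta+A\subseteq A+(D\cup\{0\})$, and every element of the last set has $\ell^1$ norm at most $3$. If $\beta\neq0$, choose $j$ such that $\alpha_j$ has a positive coefficient in $\beta$. Then $\|\beta\|_1=\|\beta+\alpha_j\|_1-1\leq2$, so $\beta=\alpha_j-\alpha_l$ for some $l\neq j$. Now $2\alpha_j-\alpha_l\in A+D$ forces $j=l+1$. Thus $\beta\in D\cup\{0\}$ and $h\in Y$.

\smallskip
\emph{Step 4.} Let $\Sigma$ be the finite set of nonzero sums of at most six elements of $\pm(A\cup Y)$. Choose a homomorphism $\Lambda\to\Z$ vanishing nowhere on $\Sigma$, and reduce it modulo a prime $p>3$ so large that it still vanishes nowhere on $\Sigma$. Replace all our sets by their images. Properties \ref{C1}--\ref{C3} are preserved.

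To see that \ref{C4} is preserved, suppose $h+A\subseteq A+Y$ holds in $\Z/p\Z$. Then $h$ is the image of some $h'=\alpha+y-\alpha_0$ with $\alpha\in A$, $y\in Y$. For each $j$, some $h'+\alpha_j-\alpha'-y'$ with $\alpha'\in A$, $y'\in Y$ has image zero. It is a sum of six elements of $\pm(A\cup Y)$, so it is itself zero. Thus $h'+A\subseteq A+Y$ in the free group, and $h'\in Y$. The same argument applies with $A$ in place of $Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Frames}]
Take $p$, $\Lambda$, $A$, $Y$, $Y'$ and $C$ from Lemma \ref{lem:Core}. Since $p\nmid3K$, the group $(\Z/3K\Z)\times\Lambda$ is cyclic of order $3Kp$. Regard $C$ as a subset of it through the embedding $\Z/3\Z\to\Z/3K\Z$ sending $1$ to $K$. Let $M:=\{K+3,\dots,2K-3\}$, which is symmetric modulo $3K$. Let $E$ be the union of the four sets
\begin{gather*}
\{K-1\}\times A,\qquad\{K+1\}\times\bigl(\Lambda\setminus-(A+Y)\bigr),\\
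\{K+2\}\times\bigl(\Lambda\setminus-(A+A)\bigr),\qquad M\times\Lambda.
\end{gather*}
Put $B:=C'\cup\pm E$, so that $R=C\cup\pm E$. Then \ref{F1} holds, and $|B|\geq|M|p=(K-5)p$.

To prove \ref{F3}, let $x+y=z$ in $R$. The elements $x,y,-z$ of $\pm R$ have first coordinates represented in $[K-1,2K+1]$, and these representatives sum to $3K$ or $6K$. After negating all three elements if necessary, the sum is $3K$. Up to order, the first coordinates are then
\[
(K-1,K-1,K+2),\qquad(K-1,K,K+1),\qquad\text{or}\qquad(K,K,K).
\]
The fiber of $\pm R$ over $K$ is $Y$, so the definition of $E$ excludes the first two cases. In the third case $x,y,z\in C$, and Lemma \ref{lem:Core}\ref{C1} applies.

To prove \ref{F2}, let $z\notin R$. The sets
\begin{gather*}
(K-1)+M=[2K+2,3K-4],\qquad M+M=[2K+6,4K-6],\\
(2K+1)+M=[3K+4,4K-2]
\end{gather*}
cover all residues modulo $3K$ outside $[K-1,2K+1]$, because $K\geq9$. As $B$ has full fibers over $M$, we get $z\in B+B$ whenever the first coordinate of $z$ is one of these residues. If $z\in-C$, then $z\in B+B$ by Lemma \ref{lem:Core}\ref{C2}.

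In the remaining cases $z\notin\pm R$. We show that $z\in B_0+B_0$, where
\[
B_0:=\pm\bigl(E\cup(\{K\}\times Y')\bigr)\subseteq B.
\]
Since $B_0$ is symmetric, we may assume that $-z=(K+j,h)$ with $j\in\{-1,0,1,2\}$.
\begin{itemize}
\item If $j=-1$, then $h\notin A$. Lemma \ref{lem:Core}\ref{C4} gives $\alpha\in A$ with $h+\alpha\notin A+A$, and $z=(K-1,\alpha)+(K+2,-h-\alpha)$.
\item If $j=0$, then $h\notin Y$. Lemma \ref{lem:Core}\ref{C4} gives $\alpha\in A$ with $h+\alpha\notin A+Y$, and $z=(K-1,\alpha)+(K+1,-h-\alpha)$.
\item If $j=1$, then $-h\in A+Y=A+Y'$, so $z\in(\{K-1\}\times A)+(\{K\}\times Y')$.
\item If $j=2$, then $-h\in A+A$, so $z$ is a sum of two elements of $\{K-1\}\times A$.
\end{itemize}
This proves \ref{F2}.
\end{proof}

\end{document}
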